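\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}

\title[Topology of natural extensions for $\alpha$-Rosen fractions]{The topology of the natural extensions for $\alpha$-Rosen continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rosen fractions, natural extensions, connected components, Hausdorff dimension, entropy}
\subjclass[2020]{11K50, 37A44, 37E05, 28A80}

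\begin{document}

\begin{abstract}
We determine the homotopy type of the domain of the natural extension of the $\alpha$-Rosen map, for every index $q\ge3$ and every $\alpha\in(0,1/\lambda]$. The domain has one, two, countably infinitely many or continuum many components, with transitions at explicit parameters. Its boundary has Hausdorff dimension greater than one exactly in the last case. We also find all $\alpha$ for which the entropy is that of Rosen's map.
\end{abstract}

\maketitle

\section{Introduction}
The $\alpha$-Rosen maps $T_\alpha$ of Dajani, Kraaikamp and Steiner \cite{DKS} depend on an index $q\ge 3$ and a parameter $\alpha\in(0,1/\lambda]$, where $\lambda=2\cos\frac\pi q$. They include Nakada's $\alpha$-continued fractions \cite{N1} ($q=3$) and Rosen's continued fractions \cite{R} ($\alpha=1/2$). Put
\begin{equation}\label{eq:const}
\begin{aligned}
\alpha_0&=\frac{\lambda^2-4+\sqrt{(4-\lambda^2)^2+4\lambda^2}}{2\lambda^2},&\quad \omega_0&=\frac1\lambda&&(q\text{ even}),\\
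\alpha_0&=\frac{\lambda-2+\sqrt{2\lambda^2-4\lambda+4}}{\lambda^2},& \omega_0&=\frac{\lambda-2+\sqrt{\lambda^2-4\lambda+8}}{2\lambda}&&(q\text{ odd}).
\end{aligned}
\end{equation}
Kraaikamp, Schmidt and Smeets \cite{KSSm} showed that the planar domain $\Omega_\alpha$ of the natural extension is connected for $\alpha>\alpha_0$ and disconnected for $\alpha=\alpha_0$, and that the entropy $h(T_\alpha)$ is constant on $[\alpha_0,\omega_0]$. Their theorem says nothing about $\alpha<\alpha_0$.

More is known when $q=3$. Let $g=(\sqrt5-1)/2$. Kraaikamp, Schmidt and Steiner \cite{KSSt} described every $\Omega_\alpha$ as the closure of a countable union of rectangles, and proved that the entropy is constant on $[g^2,g]$; see also \cite{CT}. Nakada \cite{N3} proved that it is smaller for all $\alpha<g^2$. De Jonge and Kraaikamp \cite{JK} gave $\Omega_\alpha$ explicitly for $\alpha\ge(\sqrt{10}-2)/3$. Both \cite{KSSt} and \cite{JK} point out how intricate the domains become for smaller $\alpha$. As far as we know, their components and the dimension of their boundary have not been determined in general, even for $q=3$. (For all $q$, Schmidt \cite{S} has recently described the entropy of a different, orientation preserving, family of maps.)

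Here we treat all $q$ and all $\alpha$. Let $Q:[0,\infty]\to[0,1]$ be the Minkowski function of index $q$, an increasing homeomorphism recalled in Lemma~\ref{lem:Q}, and let $\kappa(\alpha)=Q(\alpha\lambda)/Q(\lambda/2)$. Set $k_0=q-1$ for even $q$ and $k_0=(q-1)^2$ for odd $q$, and let $k_{n+1}=k_n^2$ and $\Pi_n=\prod_{0\le i<n}(1-1/k_i)$. Define parameters by
\begin{equation}\label{eq:thresh}
\kappa(\alpha_n)=\frac{k_n}{k_n+1}\,\Pi_n,\qquad \kappa(\beta_n)=\frac{k_n-2}{k_n-1}\,\Pi_n,\qquad \kappa(\alpha_\infty)=\Pi_\infty .
\end{equation}
Then $\beta_0<\beta_1<\dots<\alpha_\infty<\dots<\alpha_1<\alpha_0<1/2$, and both sequences tend to $\alpha_\infty$. We shall see that this $\alpha_0$ agrees with \eqref{eq:const}, and that $\beta_0=1-\omega_0$.

We need names for some compact metrizable spaces. Let $O_n$ be the one whose $n$th derived set is a single point, and $O_\infty$ the one whose derived sets of finite order intersect in a single point. Let $C_n$ be the one whose $n$th derived set is a Cantor set, while isolated points are dense in each derived set of order $0,\dots,n-1$. Thus $O_0$ is a point, $O_1$ is a convergent sequence with its limit, and $C_0$ is the Cantor set. The uniqueness of these spaces is recalled in Section~\ref{sec:doubling}.

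\begin{Thm}\label{thm:main}
Let $q\ge3$ and $0<\alpha\le1/\lambda$.
\begin{itemize}
\item[(i.)] The domain $\Omega_\alpha$ is connected if and only if $\alpha>\alpha_0$. It has two components if $\alpha=\alpha_0$, countably infinitely many if $\alpha_\infty\le\alpha<\alpha_0$, and continuum many if $\alpha<\alpha_\infty$. Every component is contractible, and $\Omega_\alpha$ deformation retracts onto a copy of its space of components. This space is
\[
\begin{array}{lll}
O_0&\text{if }\ \alpha_0<\alpha\le1/\lambda,\\
O_n&\text{if }\ \alpha_n<\alpha<\alpha_{n-1}&(1\le n<\infty),\\
O_n\sqcup O_n\quad&\text{if }\ \alpha=\alpha_n&(0\le n\le\infty),\\
C_n&\text{if }\ \beta_{n-1}<\alpha\le\beta_n&(1\le n<\infty),\\
C_0&\text{if }\ 0<\alpha\le\beta_0=1-\omega_0 .
\end{array}
\]
\item[(ii.)] We have $\dim_H\partial\Omega_\alpha=1+\delta(\alpha)$, where $\delta(\alpha)$ is the Hausdorff dimension of
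\[
K_\alpha=\{\,u>0 \mid \dist\big((q-1)^nQ(u),\Z\big)\ge Q(\alpha\lambda)\text{ for all }n\ge0\,\}
\]
(with $\dim_H\emptyset=0$). The function $\delta$ is continuous, non-increasing, and locally constant on an open set of full measure. It is less than $1$, tends to $1$ as $\alpha\to0$, and is positive if and only if $\alpha<\alpha_\infty$.
\item[(iii.)] We have $h(T_\alpha)\le h(T_{1/2})$, with equality if and only if $1-\omega_0\le\alpha\le\omega_0$.
\end{itemize}
\end{Thm}

(Up to null sets, there is just one set of finite positive measure on which the planar map \eqref{eq:planar} is bijective. We take for $\Omega_\alpha$ the support of the measure restricted to this set. Entropy is with respect to the absolutely continuous invariant probability measure.)

The spaces in (i.) are totally disconnected and pairwise non-homeomorphic, so the list classifies all the domains up to homotopy equivalence. We do not classify them up to homeomorphism. Comparing (i.) and (iii.), the interval of maximal entropy ends on the left exactly where $\Omega_\alpha$ ceases to have an isolated component. For $q=3$, part (iii.) is the known result recalled above.

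Our approach is to follow a point backwards under the natural extension of the Farey map of index $q$, until it first leaves an interval that depends on $\alpha$. The side on which it leaves decides whether the point is in $\Omega_\alpha$. For $q=3$, a description by backward hitting times is due to Dajani, Kraaikamp and Sanderson \cite{DKSa}. We show that the components of $\Omega_\alpha$ are indexed by the surviving backward orbits of one endpoint of the interval, and that removing the isolated components is a period doubling renormalization.

The combinatorics of the thresholds is familiar from other problems. For $q=3$ the $\alpha_n$ bound a cascade of matching intervals \cite{CMPT,KSSt}, which was related to unimodal maps and to unique expansions in \cite{BCIT}. The digit sequences attached to $\alpha_\infty$ and $\beta_0$ are those of the Komornik--Loreti constant \cite{KL,GS} and of the transitive base of \cite{ABK}. Dimension functions that behave like $\delta$ go back to Urba\'nski \cite{U}; the new point in (ii.) is the link with $\partial\Omega_\alpha$.

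\subsection{Outline of Paper}
The rest of this Introduction fixes notation and defines the region $\Omega_\alpha$. Section~\ref{sec:ext} shows that it gives the natural extension, and compares entropies. Section~\ref{sec:tree} identifies its components with the branches of a tree. Section~\ref{sec:doubling} studies two model trees, to which Sections~\ref{sec:even} and~\ref{sec:odd} reduce the cases of even and odd index. This completes parts (i.) and (iii.). Part (ii.) is proved in Section~\ref{sec:dim}.

\subsection{Basic Notation}
\subsubsection{One dimensional maps}
Let $l_0=(\alpha-1)\lambda$, $r_0=\alpha\lambda$ and $\I_\alpha=[l_0,r_0)$. For nonzero $x\in\I_\alpha$ put $\varepsilon=\sgn x$ and $T_\alpha(x)=1/|x|-d\lambda$, where $d\ge1$ is the integer that puts this value in $\I_\alpha$. Also $T_\alpha(0)=0$.

\subsubsection{Dynamics}
The planar map
\begin{equation}\label{eq:planar}
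\cT_\alpha(x,y)=\Big(T_\alpha(x),\frac1{d\lambda+\varepsilon y}\Big)
\end{equation}
locally preserves the measure $d\mu=(1+xy)^{-2}\,dx\,dy$.

\subsubsection{Hecke groups}
Throughout, $m=q-1$ and $M=q-2$. With $B_j=\sin(j\pi/q)/\sin(\pi/q)$, consider the following elements of the Hecke group, acting as M\"obius maps:
\[
V=\begin{bmatrix}0&1\\-1&\lambda\end{bmatrix},\qquad A_j=V^jA_0=\begin{bmatrix}B_{j+1}&B_j\\B_{j+2}&B_{j+1}\end{bmatrix}\quad(0\le j\le M).
\]
In particular $A_0x=1/(\lambda+1/x)$ and $A_Mx=x+\lambda$. The intervals $A_j[0,\infty]$ tile $[0,\infty]$ from left to right, and $A_{M-j}(1/x)=1/A_jx$.

For a word $w=a_1\cdots a_n$ on $\{0,\dots,M\}$, let $|w|=n$ and $A_w=A_{a_1}\cdots A_{a_n}$, and let $\|w\|$ be the sum of the entries of $A_w$. Appending a letter increases $\|w\|$ by at least $1$, and $\|ww'\|\le\|w\|\,\|w'\|$. Reversing $w$ only permutes the entries of $A_w$. So does \emph{mirroring} $w$, that is, replacing each letter $j$ by $M-j$. On a compact set $J\subset(0,\infty)$ the maps $A_w$ have uniformly bounded distortion, since their entries are nonnegative. If $x$ and $A_wx$ both lie in $J$, then the numerator and the denominator of $A_wx$ are both comparable to $\|w\|$. Hence, with constants depending only on $J$,
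\begin{equation}\label{eq:dist}
A_w'\asymp\|w\|^{-2}\ \text{ on }J\quad\text{whenever }A_wJ\text{ meets }J.
\end{equation}

The following function is, up to a change of coordinate, that of Panti \cite{Pa}.

\begin{Lem}\label{lem:Q}
There is an increasing homeomorphism $Q:[0,\infty]\to[0,1]$ with
\[
Q(A_jx)=\frac{j+Q(x)}m,\qquad Q(1/x)=1-Q(x),
\]
and $Q(\lambda-x)=M/m-Q(x)$ for $0\le x\le\lambda$.
\end{Lem}
\begin{proof}
The sine of the angle between the columns of $A_w$ is the reciprocal of the product of their lengths, so it tends to $0$ as $|w|\to\infty$. Thus the intervals $A_{a_1\cdots a_n}[0,\infty]$ shrink to a point, and we send this point to $\sum a_nm^{-n}$. This gives a homeomorphism with the first two properties. For the third, $1-Q(\lambda-x)=Q(Vx)=Q(x)+1/m$.
\end{proof}

The \emph{digits} of $u\in[0,\infty]$ are the base $m$ digits of $Q(u)$. They are unique outside a countable set. We write $[w]=Q(A_w[0,\infty])$ for the closed $m$-adic interval of the word $w$.

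\begin{Lem}\label{lem:null}
Every word occurs infinitely often in the digits of Lebesgue almost every $u>0$.
\end{Lem}
\begin{proof}
It suffices to show that the set of points omitting a given word $w$ is null. Let $J=[1/(2\lambda),2\lambda]$, which contains all points not beginning with $00$ or $MM$. All but countably many $u$ lie in arbitrarily short intervals $A_{w'}J$. By bounded distortion, $A_{w'0Mw}(0,\infty)$ takes up a fixed proportion of such an interval. So $u$ is not a density point of the set in question.
\end{proof}

\subsection{Walks; added and deleted regions}
We record $\alpha$ by any of the numbers
\[
\tau=Q(r_0)\in(0,\tfrac12],\qquad\theta=1-\tau,\qquad c=1-2\tau .
\]
Thus $c$ decreases as $\alpha$ increases, and $c=1/m$ at $\alpha=1/2$. On the strip $[l_0,r_0]\times[0,\infty]$ we use the coordinates
\[
s=s(x)=m\,Q\Big(\frac1{x+\lambda}\Big)\in[\theta,m\theta],\qquad\eta=Q(y).
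\]
The function $s$ is decreasing, with $s(l_0)=m\theta$, $s(0)=1$ and $s(r_0)=\theta$.

\begin{Def}
The \emph{walk} of a real number $s$ along $b_1b_2\cdots$ is the sequence
\[
\zeta_0=s,\qquad\zeta_n=(b_n+\zeta_{n-1})/m .
\]
It \emph{falls} if for some $n\ge1$ we have $\zeta_n<\tau$, and $\zeta_i<\theta$ for $1\le i<n$. It \emph{rises} if for some $n\ge1$ we have $\zeta_n>\theta$, and $\zeta_i>\tau$ for $1\le i<n$.
\end{Def}

\begin{Def}
The \emph{added region} $\cA$ consists of the points $(s,\eta)$ with $\theta<s<m\theta$ and $\eta\in\Int[w]$ for some word $w$ along which the walk of $s$ falls. The \emph{deleted region} $\cD$ is defined in the same way with rising walks. We let $\Omega_\alpha$ be the closure of $\cA$.
\end{Def}

The regions $\cA$ and $\cD$ are open and disjoint. The walk rises at once if $b_1=M$, so $y\le\lambda$ on $\Omega_\alpha$. It falls if $y$ begins with sufficiently many zeros, so $\Omega_\alpha$ contains a rectangle $[l_0,r_0]\times[0,\epsilon]$.

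Only countably many $s$ have a walk that hits $\tau$ or $\theta$. Hence, off countably many horizontal and vertical lines,
\begin{equation}\label{eq:neither}
(s,\eta)\notin\cA\cup\cD\quad\Longrightarrow\quad\tau<\zeta_n<\theta\ \text{ for all }n\ge1,
\end{equation}
the walk being along the digits of $y$. In that case the runs of zeros in $y$ are bounded. By Lemma~\ref{lem:null}, $\Omega_\alpha\setminus\cA$ is a null set.

\section{The natural extension and its entropy}\label{sec:ext}
In this section we ignore null sets. We use that Rosen's map $T_{1/2}$ has an ergodic invariant probability measure equivalent to Lebesgue measure, with finite positive entropy \cite{N1,BKS,N2}.

\begin{Prop}\label{prop:ext}
The map $\cT_\alpha$ is an ergodic bijection of $\Omega_\alpha$, and $\Omega_\alpha$ is the only set of finite positive $\mu$-measure on which $\cT_\alpha$ is bijective. This system is the natural extension of $T_\alpha$ with its unique absolutely continuous invariant probability measure. Moreover,
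\[
h(T_\alpha)\,\mu(\Omega_\alpha)=h(T_{1/2})\,\mu(\Omega_{1/2}).
\]
\end{Prop}

\begin{proof}
\emph{The base.} For $\bu=(u,v)\in(0,\infty)^2$, with $a$ the first digit of $u$, let
\[
\cF(u,v)=(A_a^{-1}u,A_av),\qquad\iota(u,v)=(1/u,1/v).
\]
(The first is the natural extension of the Farey map of index $q$; compare \cite{T}.) These bijections commute and preserve $d\nu=(u+v)^{-2}du\,dv$. The values of $Q$ at the first coordinates of $\bu,\cF^{-1}\bu,\cF^{-2}\bu,\dots$ form the walk of $Q(u)$ along the digits of $v$. Let $P$ be the set of $\bu$ for which the first of these values outside $[\tau,\theta]$ is below $\tau$. By Lemma~\ref{lem:null}, the quadrant is the disjoint union of $P$ and $\iota P$.

If $\bu\in P$, then $\cF\bu\in P$ unless $A_a^{-1}u>1/r_0$, in which case we say that $\bu$ \emph{flips}. Put $\cG\bu=\iota\cF\bu$ if $\bu$ flips, and $\cG\bu=\cF\bu$ otherwise. Then $\cG$ is a $\nu$-preserving bijection of $P$, since it represents $\cF$ modulo $\iota$.

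\emph{The tower.} For $\bu\in P$ and $0\le j\le a$, let
\[
\pi_j\bu=(x_j,y_j)=(1/A_j^{-1}u,\ A_jv).
\]
Each $\pi_j$ carries $\nu$ to $\mu$. We have $1/(x_j+\lambda)=V^{-j}u$, and so $s(x_j)=mQ(u)-j$. Therefore $l_0<x_j<0$ for $j<a$, while $x_a>0$, with $x_a<r_0$ exactly when $\bu$ flips. Let $N(\bu)$ be the number of the $x_j$ that lie in $\I_\alpha$. It is $a+1$ if $\bu$ flips and $a$ otherwise.

The digits of $y_j$ are $j$ followed by those of $v$, and the walk of $s(x_j)$ along them has $\zeta_1=Q(u)$. Comparing the definitions of $P$ and $\cA$, we see that each point of $\cA$ is of the form $\pi_j\bu$, with $\bu\in P$ and $j<N(\bu)$, in exactly one way. Hence
\begin{equation}\label{eq:mass}
\mu(\Omega_\alpha)=\int_PN\,d\nu .
\end{equation}
This is finite, because $N(\bu)\ge1$ forces $1/(\lambda+r_0)<u<1/r_0$.

Now form the two-sided list
\[
\dots,\ \pi_0\bu,\ \dots,\ \pi_a\bu,\ \pi_0\cG\bu,\ \dots
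\]
along a $\cG$-orbit. From $A_{j+1}=VA_j$, $\cF\bu=(1/x_a,y_a)$ and $\pi_0(u,v)=(1/u-\lambda,A_0v)$, an entry $(x,y)$ is followed by
\[
\Big(\frac1{|x|}-\lambda,\ \frac1{\lambda+\varepsilon y}\Big)\ \text{ if }x<r_0,\qquad\Big(x-\lambda,\ \frac1{\lambda+1/y}\Big)\ \text{ if }x>r_0 .
\]
So $\cT_\alpha$ takes each entry with $x\in\I_\alpha$ to the next such entry. There are infinitely many of them in both directions, as otherwise the digits of $u$ or $v$ would be eventually constant. Thus $\cT_\alpha$ is bijective on $\Omega_\alpha$.

The first coordinates of a two-sided $\cT_\alpha$-orbit determine those of the whole list. Each block $\pi_0\bu,\dots,\pi_a\bu$ ends at its only positive entry, so they determine all digits $a$ and all flips, and hence the second coordinates. Therefore $\cT_\alpha$ on $\Omega_\alpha$ is the natural extension of $T_\alpha$ with the marginal of $\mu$. This marginal is equivalent to Lebesgue measure, since $\Omega_\alpha\supset\I_\alpha\times[0,\epsilon]$. In particular, $\cT_{1/2}$ is ergodic on $\Omega_{1/2}$ \cite{Roh}.

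\emph{A common section.} Let $\Sigma$ be the set of $\bu$ such that $u$ begins with $0M^L$ and $v$ begins with $0^L$. For large $L$ we have $\Sigma\subset P$ and $N=1$ on $\Sigma$, both for the parameter $\alpha$ and for $1/2$. The first return maps of $\cT_\alpha$ and $\cT_{1/2}$ to the rectangle $R=\pi_0\Sigma$ then coincide: both represent the first return to $\Sigma$ of $\cF$ modulo $\iota$. By the ergodicity of $\cT_{1/2}$, this return map is ergodic, and almost every $\cF$-orbit meets $\Sigma\cup\iota\Sigma$ in both time directions. So almost every $\cT_\alpha$-orbit in $\Omega_\alpha$ meets $R$, and $\cT_\alpha$ is ergodic. This gives the uniqueness of the invariant measure, and Abramov's formula \cite{A} gives the entropy identity.

\emph{Uniqueness of the domain.} In the coordinate $y/(1+xy)$, the map $\cT_\alpha$ is affine on each vertical line. Over almost every $x$ we can choose two points of $\cA$, the first of which visits a fixed compact subset of $\Int R$ infinitely often. The second coordinates of their iterates share more and more initial digits. So the slope of the affine map given by $\cT_\alpha^n$ tends to $0$ along these visits. Hence almost every point of $\I_\alpha\times\R$ eventually enters $R$. Poincar\'e recurrence and ergodicity now give the uniqueness.
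\end{proof}

Define
\begin{equation}\label{eq:cpm}
c_-=\begin{cases}0&q\text{ even},\\ 1/(m+1)&q\text{ odd},\end{cases}\qquad c_+=\frac2m-c_- .
\end{equation}

\begin{Prop}\label{prop:ent}
We have $h(T_\alpha)\le h(T_{1/2})$, with equality if and only if $c_-\le c\le c_+$.
\end{Prop}

\begin{proof}
For a point $\bu$ put $z=2Q(u)-1$, $e=2a-M$ and $\hat z=mz-e$. Thus $\hat z$ is the value of $z$ at $\cF\bu$. On $P$ we have $z<c$, and $\bu$ flips when $\hat z>c$. Let $G(z)=\sgn z$ for $|z|>c_-$ and $G(z)=0$ otherwise, and let
\[
\psi(z)=e+G(\hat z)-G(z).
\]
This is an odd function. We claim that $\psi=0$ on $(0,c_+)$ and $0<\psi\le M$ on $(c_+,1)$. For even $q$, the triple $(e,G(\hat z),G(z))$ is $(0,1,1)$ on $(0,1/m)$, is $(2,-1,1)$ on $(1/m,c_+)$, and is $(2,1,1)$ on $(c_+,3/m)$. For odd $q$, it is $(1,-1,0)$ on $(0,c_-)$, is $(1,0,1)$ on $(c_-,c_+)$, and is $(1,1,1)$ on $(c_+,2/m)$. For larger $z$ we have $e\ge3$ and $e-2\le\psi\le e$. This proves the claim.

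Let $\chi$ be the indicator of a flip, and let $z'$ be the value of $z$ at $\cG\bu$. Then $N=(M+e)/2+\chi$ and $G(\hat z)=G(z')+2\chi G(\hat z)$. With $\psi^+=\max(\psi,0)$, it follows that
\[
N=\frac{M-|\psi(z)|}2+\psi^+(z)+\chi\cdot\big(1-G(\hat z)\big)+\frac{G(z)-G(z')}2 .
\]
The first three terms are nonnegative. For large $L$ the function $G(z)$ is constant on $\Sigma$, because there $z$ is close to $(1-M)/m\ne\pm c_-$. So the last term sums to zero along an orbit from $\Sigma$ to its first return. Summing along these orbits and integrating over $\Sigma$, we get from \eqref{eq:mass}
\[
\mu(\Omega_\alpha)=\int_P\frac{M-|\psi|}2\,d\nu+\int_P\psi^+\,d\nu+\nu\{\bu\in P\mid c<\hat z<c_-\}.
\]
The first integral does not depend on $\alpha$, since its integrand is $\iota$-invariant. The set $P$ contains all points with $z<c$ and $v$ small. So the second term is positive exactly when $c>c_+$, and (taking $a=0$) the third is positive exactly when $c<c_-$. Both vanish for $\alpha=1/2$, where $c=1/m$. Now apply Proposition~\ref{prop:ent}.
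\end{proof}

\section{Components are branches of a tree}\label{sec:tree}
Call a word $w$ \emph{alive} if the walk of $\theta$ along $w$ satisfies $\tau\le\zeta_n<\theta$ for $1\le n\le|w|$. The alive words form a tree rooted at the empty word. A \emph{branch} is a maximal path from the root, finite or infinite. Let $E_\alpha$ be the set of branches, with the topology generated by the sets of branches through a given word. It is compact, metrizable and totally disconnected.

\begin{Prop}\label{prop:tree}
The space of components of $\Omega_\alpha$ is homeomorphic to $E_\alpha$, and $\Omega_\alpha$ deformation retracts onto a copy of $E_\alpha$ in the line $x=r_0$. In particular, each component is contractible.
\end{Prop}

\begin{proof}
Each $\zeta_n$ increases with $s$. So together with any point $(s,\eta)$, the set $\Omega_\alpha$ contains the segment $[\theta,s]\times\{\eta\}$. Sliding along these segments retracts $\Omega_\alpha$ onto its edge $Y=\{\eta\mid(\theta,\eta)\in\Omega_\alpha\}$. As falling is an open condition on $s$, the set $Y$ is the closure of the union of those $[w]$ for which the walk of $\theta$ along $w$ falls.

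Let $w$ be alive. Call a child $wb$ \emph{low} if the last term of its walk is less than $\tau$, and \emph{high} if this term is at least $\theta$. As $b$ increases we meet first the low children, then the alive ones, then the high ones. The set $Y$ is the closure of the union of the intervals of all low words. It has no isolated points, and it misses the interior of the interval of each high word. Appending enough letters $0$ to $w$ leads to a low word, and appending enough letters $M$ leads to a high word. Hence:
\begin{quote}
$(*)$ If $w$ is alive, then $Y$ contains an interval starting at $\min[w]$, and misses an open interval ending at $\max[w]$.
\end{quote}

To each alive $w$ we attach a number $\ell_w\le\min[w]$. For the root it is $0$. The first alive child of $w$ inherits $\ell_w$, and each other alive child $wb$ gets $\min[wb]$. Put
\[
Y_w=\big[\,\ell_w,\min[w]\,\big]\cup\big(Y\cap\Int[w]\big).
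\]
By $(*)$ and induction, $Y_w$ is a closed subset of $Y$, equal to $Y$ for the root. If $w$ has alive children, then $Y_w$ is the disjoint union of their sets $Y_{wb}$. Indeed, the intervals of the low children are absorbed by the first alive child, and those of the high children contain no point of $Y\cap\Int[w]$. It follows that every $Y_w$ is open and closed in $Y$.

If $w$ has no alive child, then $Y_w$ is an interval with right endpoint in $[w]$. Along an infinite branch, the sets $Y_w$ decrease to an interval, possibly a point, whose right endpoint is the common point of the $[w]$. These intervals are therefore the components of $Y$, one for each branch. The resulting map $Y\to E_\alpha$ is continuous, because the $Y_w$ are open. The map $E_\alpha\to Y$ given by right endpoints is continuous, because it sends the branches through $w$ into $[w]$. Sliding each point of $Y$ linearly to the right endpoint of its component completes the retraction.
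\end{proof}

From now on we use the centered variables $z_n=2\zeta_n-1$ and $e_n=2b_n-M$. The letters are then $-M,-M+2,\dots,M$, and a word is alive when
\begin{equation}\label{eq:alive}
z_0=c,\qquad z_n=\frac{z_{n-1}+e_n}m\in[-c,c)\quad(n\ge1).
\end{equation}
The possible values of $z_n$, given $z_{n-1}$, are all the points in $(-1,1)$ of a progression of step $2/m$. If $\alpha\ge1/2$, then $c\le1/m$ and each word has at most one alive child, so $\Omega_\alpha$ is contractible. If $\alpha\le1/2$, then each alive word has an alive child, so all branches are infinite.

\subsection*{The classical case}
Let $q=3$, so that $m=2$. Here $Q$ sends $g^2,\ \sqrt2-1,\ 1/2,\ g$ to $1/6,\ 1/5,\ 1/4,\ 1/3$. For $\sqrt2-1<\alpha\le1/2$ the only branch is $0101\cdots$, and the edge of $\Omega_\alpha$ is $0\le y\le g$. At $\alpha_0=\sqrt2-1$ the walk of $\theta=4/5$ along $00$ ends at $\tau$. A second branch $00101\cdots$ appears, and the edge becomes $[0,g^2]\cup[1/2,g]$. Further thresholds are $\alpha_1=(\sqrt{10}-2)/3$, where the explicit description in \cite{JK} stops, $\alpha_\infty=0.3867\ldots$, and $\beta_0=g^2$.

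\section{Period doubling removes the isolated components}\label{sec:doubling}
For an integer $k\ge2$ and a real number $c$ we define two closed sets of sequences $e=(e_1,e_2,\dots)$ of signs $\pm1$.
\begin{itemize}
\item Put $z_0=c$ and $z_n=(z_{n-1}+e_n)/k$. Then $e\in X(k,c)$ if $z_n\in[-c,c)$ for all $n\ge1$.
\item Put $\gamma_0=(c-1)/k$ and $\gamma_n=(\gamma_{n-1}+e_n)/k$. Then $e\in Z(k,c)$ if $\gamma_{n-1}<c$ whenever $e_n=-1$, and $\gamma_{n-1}\ge-c$ whenever $e_n=+1$.
\end{itemize}
We write $(-1,e)$ for $(-1,e_1,e_2,\dots)$, and $\sigma(e)=(-e_1,e_1,-e_2,e_2,\dots)$ for the Thue--Morse substitution.

\begin{Lem}\label{lem:Z}
Let $|c|<1/(k-1)$. Then $Z(k,c)$ has one point if $c<1/(k+1)$, and two points if $c=1/(k+1)$. If $c>1/(k+1)$, then both signs occur as first letters in $Z(k,c)$, its isolated points are dense, and $e\mapsto(-1,e)$ maps its derived set onto $X(k,c)$.
\end{Lem}
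\begin{proof}
The steps $\gamma\mapsto(\gamma\pm1)/k$ preserve the interval $|\gamma|<1/(k-1)$. On it, the step $+1$ increases $\gamma$ and the step $-1$ decreases it. In particular $\gamma_0<c$, and every element of $X(k,c)$ starts with $-1$. If $c<1/(k+1)$, then also $\gamma_0<-c$, and the only element of $Z(k,c)$ is the constant sequence $-1$.

Let $c\ge1/(k+1)$, so that $\gamma_0\in[-c,c)$. Both letters are allowed while $\gamma_n\in[-c,c)$. Once $\gamma_n$ has left this interval, there is exactly one continuation, and it is constant. If $c=1/(k+1)$, then $\gamma_0=-c$ and both first steps leave the interval, which gives two points. In general, the sequences that leave the interval are isolated. They are dense, since repeated steps $+1$ lead out of the interval. So the derived set consists of the sequences that never leave, that is, of those with $(-1,e)\in X(k,c)$.
\end{proof}

\begin{Lem}\label{lem:X}
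Let $1/(k+1)<c<1$, and define $c'$ by $1-c=(1-1/k)(1-c')$. Then $c'>-1/(k^2-1)$, and the following hold.
\begin{itemize}
\item[(a)] If $c'<1/(k^2-1)$, then $X(k,c)=\{(-1,\sigma(e))\mid e\in Z(k^2,c')\}$.
\item[(b)] Otherwise, from every $z\in(-1,1)$ there are at least two ways to take two steps $\pm1$, both landing in $[-c,c)$. So $X(k,c)$ is a Cantor set, with at least $2^{\lfloor n/2\rfloor}$ initial words of length $n$.
\end{itemize}
\end{Lem}
\begin{proof}
Put $t=1/(k+1)$, so that $(1-t)/k=t$. We have $c'=(kc-1)/(k-1)$. Thus $c>t$ gives the first claim, and the hypothesis of (a) says that $c<(1+t)/k$.

(a) From $t<z<1$ the step $+1$ is forbidden, and the step $-1$ leads into $(-t,0)$. The situation for $-1<z<-t$ is symmetric. From $|z|<t$, a step $\pm1$ leads to a value of that sign and of modulus greater than $t$. As $z_0>t$, the first letter is $-1$, and the remaining letters come in pairs $(-e,e)$, each starting from some $|z|<t$. The only condition on such a pair is that $(z+1)/k<c$ if $e=-1$, and that $(z-1)/k\ge-c$ if $e=+1$. With $z=(k-1)\gamma$, these conditions read $\gamma<c'$ and $\gamma\ge-c'$. The pair sends $\gamma$ to $(\gamma+e)/k^2$, and $z_1=(c-1)/k$ corresponds to $\gamma=(c'-1)/k^2$.

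(b) Now $c\ge(1+t)/k$. From $[-t,t)$ both steps land in $[-c,c)$. From any other point of $(-1,1)$, one of the steps lands in $[-t,t)$.
\end{proof}

We use two classical facts. A countable compact metrizable space is determined by the order and the cardinality of its last nonempty derived set \cite{MS}. If two compact metrizable spaces have dense sets of isolated points, then any homeomorphism between their nonempty derived sets extends to a homeomorphism of the spaces \cite{Pe}. The first fact characterizes $O_n$ and $O_n\sqcup O_n$ for $n\le\infty$. The second characterizes $C_n$, by induction on $n$.

Put $c_n=1-\kappa(\alpha)/\Pi_n$. Since $Q(\lambda/2)=M/(2m)$, we have
\begin{equation}\label{eq:cn}
1-c=(1-1/m)(1-c_0),\qquad1-c_n=(1-1/k_n)(1-c_{n+1}).
\end{equation}
Each $c_n$ is a decreasing function of $\alpha$. By \eqref{eq:thresh}, it equals $1/(k_n+1)$ at $\alpha_n$ and $1/(k_n-1)$ at $\beta_n$.

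\begin{Prop}\label{prop:model}
For $\beta_0<\alpha\le1/2$, the space $Z(k_0,c_0)$ is homeomorphic to the one listed in Theorem~\ref{thm:main}(i.). If also $\alpha<\alpha_\infty$, then its number of initial words of length $n$ grows exponentially with $n$.
\end{Prop}
\begin{proof}
Let $Z_n=Z(k_n,c_n)$, and note that $0\le c_0<1/(k_0-1)$. If $\beta_n<\alpha<\alpha_n$, then Lemmas~\ref{lem:Z} and~\ref{lem:X} apply to $(k_n,c_n)$. So the isolated points of $Z_n$ are dense. Its derived set is a Cantor set if $\alpha\le\beta_{n+1}$. Otherwise it is $\sigma(Z_{n+1})$, and $|c_{n+1}|<1/(k_{n+1}-1)$. Since $\sigma$ is an embedding, we can iterate this.

If $\alpha>\alpha_\infty$, let $n$ be least with $\alpha\ge\alpha_n$. The $n$th derived set of $Z_0$ is $\sigma^n(Z_n)$. By Lemma~\ref{lem:Z}, it has two points if $\alpha=\alpha_n$ and one point otherwise.

If $\beta_{n-1}<\alpha\le\beta_n$, then the $n$th derived set is a Cantor set, and $Z_0$ is $C_n$. The exponential growth follows from Lemma~\ref{lem:X}(b).

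If $\alpha=\alpha_\infty$, then the $n$th derived set is $\sigma^n(Z_n)$ for every $n$. The first $2^n$ letters of an element of this set are determined by its first letter, and both first letters occur. By compactness, these nested sets intersect in exactly two points. So $Z_0$ is $O_\infty\sqcup O_\infty$.
\end{proof}

\section{Even $q$}\label{sec:even}
Let $q=2p$. Here $k_0=m$, the letters in \eqref{eq:alive} are even, and $c_+=2/m$. By \eqref{eq:cn}, $c=c_+$ exactly at $\alpha=\beta_0$.

\begin{Lem}\label{lem:even}
If $\beta_0<\alpha\le1/2$, then $E_\alpha$ is homeomorphic to $Z(k_0,c_0)$. If $\alpha\le\beta_0$, then every alive word has at least two alive children, and $E_\alpha$ is a Cantor set.
\end{Lem}
\begin{proof}
If $c\ge2/m$, then the letters $0$ and $-2$ are allowed from $z\ge0$, and the letters $0$ and $2$ are allowed from $z<0$.

Let $c<2/m$. From $z>0$ only the letters $0$ and $-2$ can be allowed; the first keeps the sign of $z$ and the second changes it. From $z<0$ the same holds for $0$ and $2$. So each branch has the form $e_n=\varepsilon_n-\varepsilon_{n-1}$ for a unique sequence of signs with $\varepsilon_0=1$. Given any such sequence, put $\gamma_n=(z_n-\varepsilon_n)/(m-1)$. Then
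\[
\gamma_0=\frac{c_0-1}m,\qquad\gamma_n=\frac{\gamma_{n-1}-\varepsilon_n}m,\qquad z_n=\frac{\varepsilon_n+(m-1)\gamma_{n-1}}m .
\]
As $|\gamma_n|<1/(m-1)$ for all $n$, the sign of $z_n$ is $\varepsilon_n$. The condition $z_n\in[-c,c)$ thus reads $\gamma_{n-1}<c_0$ if $\varepsilon_n=1$, and $\gamma_{n-1}\ge-c_0$ if $\varepsilon_n=-1$. So $(-\varepsilon_n)_{n\ge1}$ ranges exactly over $Z(m,c_0)$.
\end{proof}

We now identify the constants. The value $c=c_-=0$ means that $r_0=1$, that is, $\alpha=\omega_0$. At the parameter $\alpha_0$ of \eqref{eq:thresh} we have $(m+1)\tau=p-1$, or $m\tau=(p-2)+(1-\tau)$. By Lemma~\ref{lem:Q}, $r_0=A_{p-2}(1/r_0)$. Since
\[
A_{p-2}\,x=\frac{\lambda x+\lambda^2-2}{2x+\lambda},
\]
this gives $\lambda r_0^2+(4-\lambda^2)r_0-\lambda=0$, in agreement with \eqref{eq:const}.

\section{Odd $q$}\label{sec:odd}
Let $q=2p+1$. Here $k_0=m^2$, the letters in \eqref{eq:alive} are odd, and $c_+=(1+c_-)/m$. Again \eqref{eq:cn} shows that $c=c_+$ exactly at $\alpha=\beta_0$.

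\begin{Lem}\label{lem:odd}
If $\beta_0<\alpha\le1/2$, then $E_\alpha$ is homeomorphic to $Z(k_0,c_0)$. If $\alpha\le\beta_0$, then every alive word has at least two alive extensions by two letters, and $E_\alpha$ is a Cantor set.
\end{Lem}
\begin{proof}
As $c\ge1/m$, Lemma~\ref{lem:X} applies with $k=m$ and $c'=c_0$. Its part (b) gives the second statement. If $\alpha>\beta_0$, then $c<2/m$, so only the letters $\pm1$ occur in alive words. Thus $E_\alpha=X(m,c)$, and part (a) gives the first statement.
\end{proof}

For the constants, we use $A_{p-1}x=(x+\lambda-1)/(x+1)$. If $c=c_-$, then $m\tau=(p-1)+(1-\tau)$, so $r_0=A_{p-1}(1/r_0)$. This gives $r_0^2+(2-\lambda)r_0-1=0$, that is, $\alpha=\omega_0$. At the parameter $\alpha_0$ of \eqref{eq:thresh} we have $m^2\tau=(m+1)(p-1)+(1-\tau)$, so $r_0=A_{p-1}^2(1/r_0)$. This gives $\lambda r_0^2+(4-2\lambda)r_0-\lambda=0$, in agreement with \eqref{eq:const}.

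\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (i.) and (iii.)]
For either parity, $c_-$ corresponds to $\omega_0$ and $c_+$ to $\beta_0$. By the last identity of Lemma~\ref{lem:Q}, replacing $\alpha$ by $1-\alpha$ replaces $c$ by $2/m-c$. So $\beta_0=1-\omega_0$ by \eqref{eq:cpm}, and (iii.) is Proposition~\ref{prop:ent}. Part (i.) for $\alpha\ge1/2$ was shown in Section~\ref{sec:tree}. For $\alpha\le1/2$ it follows from Propositions~\ref{prop:tree} and~\ref{prop:model} and Lemmas~\ref{lem:even} and~\ref{lem:odd}.
\end{proof}

The identifications in these two lemmas multiply lengths of words by a bounded factor. So we have also shown that \emph{for $\alpha<\alpha_\infty$ the number of alive words of length $n$ grows exponentially.}

\section{The boundary, by way of horseshoes}\label{sec:dim}
\subsection{A critical exponent}
For a word $w$, let $J_w$ be the closed interval of those $\xi\in[\tau,\theta]$ whose walk along the reverse of $w$ stays in $[\tau,\theta]$. This walk ends at $g_w(\xi)$, where $g_w$ is the affine map $QA_wQ^{-1}$. Let $W=W(\alpha)$ be the set of words with $J_w\ne\emptyset$. It is closed under mirroring and under taking subwords. In this section we \emph{define}
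\[
\delta(\alpha)=\inf\Big\{d>0\ \Big|\ \sum_{w\in W}\|w\|^{-2d}<\infty\Big\},
\]
and we show below that this equals $\dim_HK_\alpha$.

By the chain rule and \eqref{eq:dist} for $[r_0,1/r_0]$, there is $C=C(\alpha)$ with
\begin{equation}\label{eq:quasi}
\|w\|\,\|w'\|\le C\,\|ww'\|\qquad(ww'\in W).
\end{equation}
As $\|w\|\ge|w|$, it follows that $\|w\|$ is at least a constant times $\rho^{|w|}$ on $W$, for some $\rho>1$.

A \emph{horseshoe of exponent $d$} consists of a nondegenerate closed interval $J\subset(\tau,\theta)$ and a set $H$ of nonempty words of one length, with two properties. First, $\sum_{w\in H}\|w\|^{-2d}\ge1$. Second, the walk of any point of $J$ along the reverse of any $w\in H$ stays in $(\tau,\theta)$ and ends in $J$. All concatenations of words of $H$ then lie in $W$, so $\delta(\alpha)\ge d$ by submultiplicativity. Mirroring $H$ and replacing $J$ by $1-J$ gives another horseshoe.

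The next lemma adapts an argument of Misiurewicz and Szlenk \cite{MSz}.

\begin{Lem}\label{lem:horse}
If $0<d<\delta(\alpha)$, then there is a horseshoe of exponent $d$.
\end{Lem}
\begin{proof}
Choose $d'\in(d,\delta(\alpha))$, and give a word $w$ the weight $\|w\|^{-2d'}$. Choose $\ell$ with $\rho^{2d'\ell}>2$, and call the words of length $\ell$ in $W$ \emph{blocks}. We consider only words of $W$ that are concatenations of blocks. Their total weight is still infinite.

The intervals $D_v=g_v(J_v)$ of the blocks $v$ are pairwise disjoint, and
\[
J_{wv}=J_v\cap g_v^{-1}(J_w).
\]
So $wv\in W$ exactly when $D_v$ meets $J_w$. Call this occurrence of $v$ \emph{free} if $D_v\subset\Int J_w$; the first block of a word also counts as free. For a free occurrence we have $J_{wv}=J_v$, so the freeness of later blocks does not depend on $w$. A word has at most two extensions by a non-free block, since $D_v$ must then contain an endpoint of $J_w$.

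Call a word a \emph{piece} if only its first block is free. There are at most $m^\ell2^n$ pieces with $n$ blocks, so by the choice of $\ell$ the pieces have finite total weight. Call $w$ a \emph{loop at $v$} if it begins with the block $v$ and $D_v\subset\Int J_w$.

Take any word and cut it just before the last free occurrence of its first block. The part before the cut is empty or a loop. From the remainder remove the longest initial piece, and repeat. The same first block never recurs, so the word is a product of at most $m^\ell$ loops and $m^\ell$ pieces. By \eqref{eq:quasi}, the loops at some block $v$ have infinite total weight. Since $\|w\|^{2(d'-d)}$ grows exponentially with $|w|$, the set $H$ of loops at $v$ of some one length satisfies $\sum_H\|w\|^{-2d}\ge1$.

Put $J=D_v$. For $w\in H$ we have $J\subset\Int J_w$, so the walks of points of $J$ stay in the open interval $(\tau,\theta)$. Also $g_w(J_w)\subset J$, because $w$ begins with $v$. Thus $J$ is nondegenerate and $g_w(J)\subset J$.
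\end{proof}

\begin{Prop}\label{prop:dim}
We have $\dim_HK_\alpha=\delta(\alpha)<1$ and $\dim_H\partial\Omega_\alpha=1+\delta(\alpha)$.
\end{Prop}
\begin{proof}
Every initial word of a point of $K_\alpha$ lies in $W$. Let $K^*$ be the set of points all of whose initial words have their reverse in $W$. Choose $L\ge2$ with $m^{-L}<\tau$. Both sets lie in the set $\Lambda$ of points whose digits omit $0^L$ and $M^L$. This set is invariant under the shift of digits, and lies in $I=[1/(L\lambda),L\lambda]$. So if $w$ is an initial word of $u\in\Lambda$, then by \eqref{eq:dist}
\begin{equation}\label{eq:size}
u\in A_wI,\qquad|A_wI|\asymp\|w\|^{-2}.
\end{equation}
Each such interval contains the interval $A_{w0M0^L}(0,\infty)$, which has comparable length and misses $\Lambda$. The lengths for successive initial words are comparable. So $\Lambda$ is porous, and $\dim_H\Lambda<1$.

\emph{Upper bounds.} The covers by the intervals \eqref{eq:size} show that $K_\alpha$ and $K^*$ have dimension at most $\delta(\alpha)$. By \eqref{eq:neither}, $\partial\Omega_\alpha$ lies in the union of countably many lines and the sets $[l_0,r_0]\times A_jK^*$. So its dimension is at most $1+\delta(\alpha)$.

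\emph{Lower bounds.} The boundary contains $[l_0,r_0]\times\{0\}$, so we may assume that $\delta(\alpha)>0$. Let $0<d<\delta(\alpha)$ and take a horseshoe $(J,H)$ of exponent $d$. Let $F\subset K_\alpha$ be the set of points whose digits are infinite concatenations of words of $H$. Define $F^*\subset K^*$ in the same way from the reversed words.

Give each $w\in H$ a probability at most $\|w\|^{-2d}$. For the product measure on $F$, each finite concatenation $w$ then has mass at most $\|w\|^{-2d}$. The shortest concatenations with $\|w\|^{-2}\le\epsilon$ give disjoint intervals $A_wI$ of length comparable to $\epsilon$. So any interval of length $\epsilon$ has mass $O(\epsilon^d)$, and $\dim_HF\ge d$. The same argument applies to $F^*$.

After mirroring if necessary, $J$ contains a nondegenerate interval $J'\subset[1/2,\theta)$. Take $s\in mJ'\subset(\theta,m\theta)$ and $y\in A_0F^*$. The walk of $s$ along the digits of $y$ has $\zeta_1\in J$, so it stays in $(\tau,\theta)$ from then on. Replacing a distant tail of the digits by letters $0$ makes it fall, and replacing it by letters $M$ makes it rise. So our point is a limit of points of both $\cA$ and $\cD$, and lies in $\partial\Omega_\alpha$. The boundary thus contains the product of an interval with $A_0F^*$, and has dimension at least $1+d$.
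\end{proof}

\subsection{Dependence on $\alpha$}
The following two lemmas complete the proof of Theorem~\ref{thm:main}.

\begin{Lem}
We have $\delta(\alpha)>0$ if and only if $\alpha<\alpha_\infty$.
\end{Lem}
\begin{proof}
The reverse of an alive word is in $W$. For $\alpha<\alpha_\infty$ there are exponentially many such words, while $\|w\|$ grows at most exponentially. So $\delta(\alpha)>0$.

Conversely, let $\delta(\alpha)>0$ and take a horseshoe $(J,H)$ of positive exponent. Then $H$ has at least two words. Let $\xi\in J$ be the fixed point of $g_w$ for some $w\in H$, and let $a_1a_2\cdots=ww\cdots$ be its base $m$ digits. The interval $g_{a_1\cdots a_n}^{-1}(J)$ has length $m^n|J|$, and it contains the image of $\xi$, which lies in $(\tau,\theta)$. For the first $n$ for which this interval is not contained in $(\tau,\theta)$, it contains $\tau$ or $\theta$. After mirroring, we may assume that it contains $\theta$. Then $a_n\cdots a_1$ is alive, and its walk ends in $J$. It stays alive when followed by any concatenation of reversed words of $H$. So $E_\alpha$ is uncountable, and $\alpha<\alpha_\infty$ by part (i.).
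\end{proof}

\begin{Lem}
The function $\delta$ is non-increasing, continuous, and locally constant on an open set of full measure. It tends to $1$ as $\alpha\to0$.
\end{Lem}
\begin{proof}
The set $W(\alpha)$ shrinks as $\alpha$ grows, which gives monotonicity. A horseshoe persists under small changes of $\alpha$, so Lemma~\ref{lem:horse} gives lower semicontinuity.

Let $d>\delta(\alpha)$, and let $C$ be the constant of \eqref{eq:quasi} for the parameter $\alpha/2$. Choose $n$ such that the sum of $(C/\|w\|)^{2d}$ over the words of length $n$ in $W(\alpha)$ is less than $1$. By compactness, for $\alpha'$ near $\alpha$ every word of length $n$ in $W(\alpha')$ lies in $W(\alpha)$. Cutting the words of $W(\alpha')$ into subwords of length $n$ gives $\delta(\alpha')\le d$. This is upper semicontinuity.

By Lemma~\ref{lem:null}, for almost every $\alpha$ there is an $n$ with $\dist(m^n\tau,\Z)<\tau$. This is an open condition. If it holds, there is an interval $U$ around $\tau$ such that $\dist(m^n\xi,\Z)<\inf U$ for all $\xi\in U\cup(1-U)$. For the parameters $\alpha'$ with $Q(\alpha'\lambda)\in U$, the orbits in $Q(K_{\alpha'})$ under multiplication by $m$ therefore avoid $U\cup(1-U)$. So all these sets $K_{\alpha'}$ coincide.

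Finally, let $0<d<1$. Let $H_n$ be the set of words that end in $0M$ and contain $0M$ exactly $n$ times. None of them is an initial word of another, and by Lemma~\ref{lem:null} the intervals $A_w[0,\infty]$ with $w\in H_n$ cover almost all of $[0,\infty]$. As $A_0A_M$ has positive entries, the two columns of such an $A_w$ have comparable length. So the angle between them is comparable to $\|w\|^{-2}$. These angles add up to $\pi/2$, so $\sum_{H_n}\|w\|^{-2}$ is bounded below independently of $n$. Since $\|w\|\ge n$ on $H_n$, for large $n$ some finite $H\subset H_n$ has $\sum_H\|w\|^{-2d}\ge1$. The concatenations of words of $H$ are distinct, and have bounded runs of $0$ and of $M$. So they lie in $W(\alpha)$ for all small $\alpha$, and then $\delta(\alpha)\ge d$.
\end{proof}

\begin{thebibliography}{CMPT}
\bibitem[A]{A} L.~M. Abramov, \emph{The entropy of a derived automorphism}, Dokl. Akad. Nauk SSSR 128 (1959), 647--650.
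\bibitem[ABK]{ABK} R.~Alcaraz Barrera, S.~Baker and D.~Kong, \emph{Entropy, topological transitivity, and dimensional properties of unique $q$-expansions}, arXiv:1609.02122.
\bibitem[BCIT]{BCIT} C.~Bonanno, C.~Carminati, S.~Isola and G.~Tiozzo, \emph{Dynamics of continued fractions and kneading sequences of unimodal maps}, Discrete Contin. Dyn. Syst. 33 (2013), 1313--1332.
\bibitem[BKS]{BKS} R.~M. Burton, C.~Kraaikamp and T.~A. Schmidt, \emph{Natural extensions for the Rosen fractions}, Trans. Amer. Math. Soc. 352 (2000), 1277--1298.
\bibitem[CMPT]{CMPT} C.~Carminati, S.~Marmi, A.~Profeti and G.~Tiozzo, \emph{The entropy of $\alpha$-continued fractions: numerical results}, Nonlinearity 23 (2010), 2429--2456.
\bibitem[CT]{CT} C.~Carminati and G.~Tiozzo, \emph{Tuning and plateaux for the entropy of $\alpha$-continued fractions}, arXiv:1111.2554.
\bibitem[DKSa]{DKSa} K.~Dajani, C.~Kraaikamp and S.~Sanderson, \emph{Inducing contractions of the mother of all continued fractions}, arXiv:2504.02350.
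\bibitem[DKS]{DKS} K.~Dajani, C.~Kraaikamp and W.~Steiner, \emph{Metrical theory for $\alpha$-Rosen fractions}, J. Eur. Math. Soc. 11 (2009), 1259--1283.
\bibitem[GS]{GS} P.~Glendinning and N.~Sidorov, \emph{Unique representations of real numbers in non-integer bases}, Math. Res. Lett. 8 (2001), 535--543.
\bibitem[JK]{JK} J.~de Jonge and C.~Kraaikamp, \emph{Natural extensions for Nakada's $\alpha$-expansions: descending from $1$ to $g^2$}, arXiv:1707.09321.
\bibitem[KL]{KL} V.~Komornik and P.~Loreti, \emph{Subexpansions, superexpansions and uniqueness properties in non-integer bases}, Period. Math. Hungar. 44 (2002), 197--218.
\bibitem[KSSm]{KSSm} C.~Kraaikamp, T.~A. Schmidt and I.~Smeets, \emph{Natural extensions for $\alpha$-Rosen continued fractions}, J. Math. Soc. Japan 62 (2010), 649--671.
\bibitem[KSSt]{KSSt} C.~Kraaikamp, T.~A. Schmidt and W.~Steiner, \emph{Natural extensions and entropy of $\alpha$-continued fractions}, Nonlinearity 25 (2012), 2207--2243.
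\bibitem[MS]{MS} S.~Mazurkiewicz and W.~Sierpi\'nski, \emph{Contribution \`a la topologie des ensembles d\'enombrables}, Fund. Math. 1 (1920), 17--27.
\bibitem[MSz]{MSz} M.~Misiurewicz and W.~Szlenk, \emph{Entropy of piecewise monotone mappings}, Studia Math. 67 (1980), 45--63.
\bibitem[N1]{N1} H.~Nakada, \emph{Metrical theory for a class of continued fraction transformations and their natural extensions}, Tokyo J. Math. 4 (1981), 399--426.
\bibitem[N2]{N2} H.~Nakada, \emph{On the Lenstra constant associated to the Rosen continued fractions}, J. Eur. Math. Soc. 12 (2010), 55--70.
\bibitem[N3]{N3} H.~Nakada, \emph{An entropy problem of the $\alpha$-continued fraction maps}, Osaka J. Math. 59 (2022), 453--464.
\bibitem[Pa]{Pa} G.~Panti, \emph{Attractors of dual continued fractions}, arXiv:2105.13237.
\bibitem[Pe]{Pe} A.~Pe{\l}czy\'nski, \emph{A remark on spaces $2^X$ for zero-dimensional $X$}, Bull. Acad. Polon. Sci. 13 (1965), 85--89.
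\bibitem[Roh]{Roh} V.~A. Rohlin, \emph{Exact endomorphisms of a Lebesgue space}, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 499--530.
\bibitem[R]{R} D.~Rosen, \emph{A class of continued fractions associated with certain properly discontinuous groups}, Duke Math. J. 21 (1954), 549--563.
\bibitem[S]{S} T.~A. Schmidt, \emph{First return systems for some continued fraction maps}, arXiv:2511.12835.
\bibitem[T]{T} D.~Taha, \emph{On cross sections to the geodesic and horocycle flows on quotients of $\mathrm{SL}(2,\R)$ by Hecke triangle groups $G_q$}, arXiv:1906.07250.
\bibitem[U]{U} M.~Urba\'nski, \emph{On Hausdorff dimension of invariant sets for expanding maps of a circle}, Ergodic Theory Dynam. Systems 6 (1986), 295--309.
\end{thebibliography}

\end{document}
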